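# Monostable fronts without comparison principles: changes of speed, unbounded phases, and the critical speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garénaux proved that a spectrally stable supercritical front of a parabolic system is stable in its optimal weighted norm. He also proved convergence to a translate when the weighted perturbation has a limit at $+\infty$. He left open stability with respect to the speed and the case of the critical speed. We settle both under spectral hypotheses alone. We also remove the limit assumption and find the exact condition for convergence to a fixed translate.

## 1. Setting and known results

Consider the real system
$$u_t=Du_{xx}+f(u)_x+g(u),\qquad u(t,x)\in\mathbb R^n,\tag{1}$$
where $f,g\in C^3$ and the eigenvalues of $D$ have positive real part. Let $U$ be a front of speed $c$ joining an equilibrium $U^-\ne0$ at $-\infty$ to the equilibrium $0$ at $+\infty$. We replace $f(u)$ by $f(u)+cu$, so that **$U$ is stationary, and all positions and speeds are relative to its frame.**

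Let $\mathcal A$ and $\mathcal A_+$ be the linearizations of (1) at $U$ and at $0$. Put
$$M(k)=k^2D-kf'(0)+g'(0),\qquad\text{so that }\mathcal A_+=M(-\partial_x).$$
Let $\omega_k(x)=e^{-kx_+}$. Let $Y_k^j$ be the space of $C^j$ functions whose derivatives of order $\le j$ are $O(\omega_k)$. We assume the following.

**(H1)** For real $\xi$, the eigenvalues of $-\xi^2D+i\xi f'(U^-)+g'(U^-)$ have negative real part.

**(H2)** For some $\kappa>0$ and all real $\xi$, the eigenvalues of $M(\kappa+i\xi)$ have negative real part, except for an algebraically simple eigenvalue $0$ at $\xi=0$. Its continuation $\lambda(k)$ satisfies
$$\sigma:=-\lambda'(\kappa)\ge0,\qquad \alpha:=\lambda''(\kappa)/2>0.$$

**(H3)** For some null vector $\mathbf e\neq0$ of $M(\kappa)$ and some $\eta_0>0$, as $x\to+\infty$, $U$ equals
$$e^{-\kappa x}\mathbf e\quad(\sigma>0),\qquad\qquad e^{-\kappa x}(x\mathbf e+\text{const})\quad(\sigma=0),$$
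up to an error that is $O(e^{-(\kappa+\eta_0)x})$ together with two derivatives.

**(H4)** For $\operatorname{Re}\Lambda\ge0$, every solution $\phi\in Y^2_\kappa$ of $\mathcal A\phi=\Lambda\phi$ is a multiple of $U'$.

The front is *supercritical* if $\sigma>0$ and *critical* if $\sigma=0$. Its optimal weight is $\Omega=\omega_\kappa$ in the first case and $\Omega=(1+x_+)\omega_\kappa$ in the second. For a weight $\omega$, write $\|v\|_\omega=\sup(|v|+|v'|)/\omega$.

Let $\ell$ be the left null vector of $M(\kappa)$ with $\ell\mathbf e=1$. After translating $U$, we may assume $\ell U\asymp\Omega$ on $[0,\infty)$. Let $\Pi_k$ be the eigenprojection for $\lambda(k)$, and $\mathbf e_k$ the eigenvector with $\ell\mathbf e_k=1$. Put
$$w_k=e^{-kx}\mathbf e_k,\qquad c_k=\lambda(k)/k,\qquad \Pi=\Pi_\kappa=\mathbf e\ell .$$
The *relative amplitude* of a datum $u_0$ is $A(x)=\ell u_0(x)/\ell U(x)$, for $x\ge0$.

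**Supercritical fronts.** Sattinger [S] proved stability in weights stronger than $\Omega$, which exclude translates of $U$. The optimal weight was reached in [GR] for scalar equations without diffusion, and by Garénaux [G, Theorem 1.3] for (1). For $(u_0-U)/\Omega$ small in $W^{2,\infty}$, that theorem gives:

- stability in $\|\cdot\|_\Omega$;
- convergence to a translate if $A$ has a limit;
- a rate $1/\rho(Ct)$ for sub-exponential weights $\rho\le\sqrt{1+x}$.

For real systems, the assumptions and Lemma 2.1 of [G] give (H1)–(H4) with $\sigma>0$. We do not need its hypothesis on Jordan blocks. Complex values are allowed in [G], but its construction of the shift uses a real tail amplitude, so we work over $\mathbb R$.

**Critical fronts.** After Gallay [Ga] and Faye–Holzer [FH], Avery–Scheel [AS1] proved stability for scalar equations of any order. They allow perturbations $v_0$ with $x^re^{\kappa x}v_0\in H^1$ near $+\infty$, for $r>-3/2$. This just excludes perturbations of size $\Omega$. Open classes of *steep* data produce the delay $-\frac3{2\kappa}\log t$; see [AS2], and [Av] for systems.

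**With a comparison principle.** For the scalar KPP equation, Bramson [B] characterized convergence to each front and computed the front position. PDE proofs of the position formulas are in [AGX, Z]. These results are global in the data, whereas ours are local.

## 2. Results

We consider $u_0\in C^1$ satisfying
$$|u_0-aU|+|u_0'-aU'|\le\delta\,a\,\Omega\quad\text{on }\mathbb R,\tag{2}$$
where $a>0$ is locally Lipschitz. The class of [G] corresponds to $a\equiv1$. We allow $a$ to be unbounded or to tend to $0$.

Let $\mathcal N_\delta$ be the set of $u_0$ satisfying (2) for some $a$ with $a=1$ on $(-\infty,0]$ and $|a'|\le\delta a$.

**Theorem 1 (stability with respect to speed and phase).** Let $\sigma>0$. There are $C,\delta_0>0$, an interval $I$ around $\kappa$, and fronts $U_k\sim w_k$ of speed $c_k$ for $k\in I$, with $U_\kappa=U$, such that the following holds. Let $u_0\in\mathcal N_\delta$ with $\delta\le\delta_0$.

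1. The solution is global. There is a function $X$, with $X(0)=0$ and $|X(t)-X(s)|\le C\delta(1+|t-s|)$, such that
$$u(t,\cdot+X(t))\in\mathcal N_{C\delta}\qquad\text{for all }t\ge0 .$$
2. For each $k\in I$, the following are equivalent:
   - (a) $x^{-1}\log|u_0(x)|\to-k$ as $x\to+\infty$;
   - (b) $\|u(t,\cdot+X(t))-U_k\|_{C^1}\to0$;
   - (c) $\inf_\xi\|u(t,\cdot+\xi)-U_k\|_\infty\to0$;
   - (d) $X(t)/t\to c_k$.
3. If $u_0=A_0x^\nu e^{-kx}(\mathbf e_k+o(1))$ at $+\infty$, with $A_0>0$ and $\nu\in\mathbb R$, then
$$X(t)=c_kt+\frac\nu k\log(\sigma_kt)+\frac1k\log A_0+o(1),\qquad \sigma_k:=c_k-\lambda'(k).$$

Since $\partial_kc_k=-\sigma/\kappa\neq0$ at $k=\kappa$, all nearby speeds occur. The proof also shows $U_k\in\mathcal N_{C|k-\kappa|}$.

**Theorem 2 (the critical speed).** Let $\sigma=0$. Fix $p\in(2,3)$, $\bar p\ge3$ and $0<\theta<(3-p)/2$. There are $C,\delta_0>0$ with the following property. Suppose (2) holds with $0<\delta\le\delta_0$, where
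$$a=1\text{ on }(-\infty,1/\delta],\qquad -p\le xa'/a\le\bar p .$$
Define
$$X(t)=\frac1\kappa\log N(t),\qquad N(t)=\frac4{\sqrt\pi}\int_0^\infty A\big(2\sqrt{\alpha t}\,\zeta\big)\,\zeta^2e^{-\zeta^2}d\zeta.\tag{3}$$
Then the solution is global and
$$\|u(t,\cdot+X(t))-U\|_{C^1}\le C\delta(1+\delta^2t)^{-\theta}.$$
If moreover $\ell u_0\sim A_0x^\nu e^{-\kappa x}$, then
$$X(t)=\frac{\nu-1}{2\kappa}\log(4\alpha t)+\frac1\kappa\log\frac{2A_0\Gamma(1+\nu/2)}{\sqrt\pi}+o(1).$$

Every $\nu>-2$ is covered by some choice of $p$ and $\bar p$. This range is sharp: for KPP, a $\log\log t$ term appears at $\nu=-2$ [B, Z].

**Theorem 3 (the optimal norm, at both kinds of speed).** Let $\sigma\ge0$, let $v_0=u_0-U$, and let $\delta=\|v_0\|_\Omega$ be small.

1. For all $t$, $\|u(t)-U\|_\Omega+|X(t)|\le C\delta$. Moreover $\|u(t,\cdot+X(t))-U\|_{C^1}\to0$, with no further assumption on $u_0$.
2. For $x_\infty\in\mathbb R$, we have $\|u(t,\cdot+x_\infty)-U\|_\Omega\to0$ **if and only if**
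$$\frac1R\int_x^{x+R}A(y)\,dy\to e^{\kappa x_\infty}\quad\text{as }R\to\infty,\text{ uniformly in }x\ge0.$$
3. If $\sigma>0$, there is $\gamma>0$ such that
$$\|u(t)-U\|_\Omega\le C\delta e^{-\gamma t}+C\sup_{y\ge\sigma t/4}\frac{|\ell v_0(y)|+(1+t)^{-1/2}|v_0(y)|}{\Omega(y)} .$$

Applied to $u(t,\cdot+x_\infty)$, item 3 recovers the rates of [G]. If the whole perturbation is $O(\Omega/\rho)$, it gives the rate $e^{-\gamma t}+1/\rho(\sigma t/4)$ for every nondecreasing $\rho$.

To my knowledge, these theorems are new for systems without a comparison principle, apart from the parts of Theorem 3 contained in [G]. A simple example satisfying (H1)–(H4) is the predator–prey system
$$\partial_tu_1=\partial_x^2u_1+u_1(1-u_1-u_2),\qquad \partial_tu_2=d\,\partial_x^2u_2+u_2(u_1/2-1),$$
with $0<d\le1$ and the front $(U_{\rm KPP},0)$ of any speed $c\ge2$. Its linearization is triangular.

**Method.** We apply Duhamel's formula around the front *frozen at its final position*. This reduces the problem to linear estimates. For $\sigma>0$, a Harnack-type inequality for the linearized leading edge replaces the maximum principle. We borrow the far-field/core decomposition from [AS1], odd reflection from [HNRR, AS1], the conversion of localization into decay from [GR, G], and Cramér's exponential tilting.

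## 3. Tools

We fix a small $\eta\le\min(\kappa/3,\eta_0)$, then a small $\mu\le\eta/4$, and finally $\delta_0$. Put $I=[\kappa-\mu,\kappa+\mu]$. Positive constants $C,\gamma$ do not depend on $\delta$, $u_0$ or $t$. Write
$$\|v\|=\|v\|_{\omega_{\kappa-\eta}},\qquad \|v\|_+=\|v\|_{\omega_{\kappa+\eta}},\qquad |v|_+=\sup\frac{|v|}{\omega_{\kappa+\eta}},\qquad [z]=\sup_{x\ge0}\frac{|z|+|z'|}{\omega_{\kappa-\eta}}.$$

Let $\chi$ be a smooth cutoff, equal to $0$ for $x\le0$ and $1$ for $x\ge1$. Put $Bz=\mathcal A(\chi z)-\chi\mathcal A_+z$. This is a first-order operator whose coefficients are supported in $x\geq0$ and are $O(\omega_{\kappa-\eta})$.

The perturbation $v=u-U$ solves $v_t=\mathcal Av+Q(v)$. For $v$ in a bounded set of $L^\infty$,
$$|Q(v)|\le C|v|(|v|+|v_x|),\qquad |Q(v)|_+\le C\|v\|^2,\qquad |Bz|_+\le C[z].\tag{4}$$
If $z_t=\mathcal A_+z$, then Duhamel's formula gives
$$e^{t\mathcal A}v_0=\chi z(t)+e^{t\mathcal A}\big(v_0-\chi z(0)\big)+\int_0^te^{(t-s)\mathcal A}Bz(s)\,ds.\tag{5}$$

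We use two standard facts.

*Local theory* [L]. The operator $\mathcal A$ is sectorial on each $Y^0_k$. For $\omega\in\{\omega_k,\Omega\}$ and $t\le2$, $\|e^{t\mathcal A}h\|_\omega$ is bounded by $C\|h\|_\omega$ and by $Ct^{-1/2}\sup|h|/\omega$. If $\|v_0\|_\omega$ is small, the nonlinear solution exists on $[0,1]$, with $\|v(t)\|_\omega\le C\|v_0\|_\omega$ and $\|v(1)\|_\omega\le C\sup|v_0|/\omega$.

*Palmer's theorem* [P, KP]. Assume (H1) and $\operatorname{Re}\Lambda\ge0$. Suppose no root $k$ of $\det(M(k)-\Lambda)$ has real part $k_0$. Then $\Lambda-\mathcal A:Y^2_{k_0}\to Y^0_{k_0}$ is Fredholm, with index
$$\#\{\text{roots with }\operatorname{Re}k>k_0\}-n .$$
For large positive $\Lambda$ this index is $0$.

**Lemma 1 (decay of localized data).** If $\sigma>0$, then $\|e^{t\mathcal A}h\|_+\le K(t)|h|_+$ with $K(t)=Ct^{-1/2}e^{-\gamma t}$.

If $\sigma=0$, then $\|e^{t\mathcal A}h\|\le K(t)|h|_+$ with $K(t)=Ct^{-1/2}(1+t)^{-1}$, and
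$$\int_0^\infty e^{t\mathcal A}Bw_\kappa\,dt=-\chi w_\kappa.\tag{6}$$

*Proof.* Let $\sigma>0$. For small $\xi$ we have $\operatorname{Re}\lambda(\kappa+\eta+i\xi)\le\lambda(\kappa+\eta)<0$. By (H2), all eigenvalues of $M(\kappa+\eta+i\xi)$ therefore have negative real part for all real $\xi$. Hence $\Lambda-\mathcal A$ has index $0$ on $Y^0_{\kappa+\eta}$ for $\operatorname{Re}\Lambda\ge0$. It is injective by (H4), since $U'\notin Y^0_{\kappa+\eta}$. Sectoriality gives the bound.

Let $\sigma=0$; we follow [AS1]. Now $U'\notin Y_\kappa^0$. As above, $\Lambda-\mathcal A$ is invertible on $Y^0_\kappa$ for $\operatorname{Re}\Lambda\ge0$, $\Lambda\ne0$.

At $\Lambda=0$, the only root in the strip $|\operatorname{Re}k-\kappa|\le\eta$ is the double root $\kappa$. For $\Lambda=\varsigma^2$ it splits into $k(\pm\varsigma)$, where $k(\varsigma)=\kappa+\varsigma/\sqrt\alpha+O(\varsigma^2)$ is analytic. Counting roots shows that $\mathcal A$ has index $-1$ on $Y^0_{\kappa+\eta}$. Thus
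$$\mathcal T(\varsigma)(\phi,\beta)=(\varsigma^2-\mathcal A)(\phi+\beta\chi w_{k(\varsigma)})=(\varsigma^2-\mathcal A)\phi-\beta Bw_{k(\varsigma)}$$
is an analytic family of operators $Y^2_{\kappa+\eta}\times\mathbb C\to Y^0_{\kappa+\eta}$, of index $0$ at $\varsigma=0$. By (H4), $\mathcal T(0)$ is injective. So $\mathcal T(\varsigma)$ is invertible for small $\varsigma$.

Put $\mathcal R(\varsigma)h=\phi+\beta\chi w_{k(\varsigma)}$, where $(\phi,\beta)=\mathcal T(\varsigma)^{-1}h$. Then $\mathcal R(\varsigma):Y^0_{\kappa+\eta}\to Y^1_{\kappa-\eta}$ is analytic near $0$. For small $\varsigma>0$ it equals $(\varsigma^2-\mathcal A)^{-1}$.

Between these spaces, the resolvent therefore continues analytically to a sector $|\arg\Lambda|\le\pi/2+\vartheta$, $\Lambda\neq0$. There it differs from $\mathcal R(0)$ by $O(|\Lambda|^{1/2})$. Move the inverse Laplace contour to the boundary of this sector. The constant $\mathcal R(0)$ contributes $0$, and the remainder contributes $O(t^{-3/2})$.

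Finally, $\int_0^\infty e^{t\mathcal A}h\,dt=\mathcal R(0)h$ and $\mathcal T(0)(0,-1)=Bw_\kappa$. This gives (6). ∎

Let $H(t,x)$ be the convolution kernel of $e^{t\mathcal A_+}$. On bounded time intervals it obeys the usual Gaussian bounds. Put $G_k=e^{kx-t\lambda(k)}H$. Let $\mathcal G_k(t,\cdot)$ be the Gaussian density with mean $t\lambda'(k)$ and variance $t\lambda''(k)$. We drop the index when $k=\kappa$.

**Lemma 2 (local limit theorem).** For $k\in I$, $t\ge1$ and $j\le3$,
$$|\partial_x^j(G_k-\mathcal G_k\Pi_k)|\le Ct^{-1-j/2}e^{-\mu|x-t\lambda'(k)|/\sqrt t}.$$
If $\sigma=0$ and $k=\kappa$, two $x$-derivatives may be replaced by one $t$-derivative.

*Proof.* Let $y=x-t\lambda'(k)$. Let $\varsigma=\pm\mu t^{-1/2}+i\xi$, with the sign of $y$. Fourier inversion and a contour shift give
$$G_k-\mathcal G_k\Pi_k=\frac1{2\pi}\int e^{-\varsigma y}\Big(e^{t[M(k+\varsigma)-\lambda(k)-\varsigma\lambda'(k)]}-e^{t\lambda''(k)\varsigma^2/2}\Pi_k\Big)d\xi .$$
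Fix a small $\xi_0>0$. For $|\xi|\le\xi_0$, Taylor expansion of $\lambda$ and of the eigenprojection bounds the bracket by
$$C(|\varsigma|+t|\varsigma|^3)e^{-\gamma t\xi^2}+Ce^{-\gamma t}.$$
For $|\xi|\ge\xi_0$ and $\mu$ small, (H2) and parabolicity bound it by $Ce^{-\gamma t(1+\xi^2)}$. So the bracket is at most $Ct^{-1/2}e^{-\gamma t\xi^2}$ everywhere, with a smaller $\gamma$. Multiply by $|\varsigma|^j$ and integrate.

In the critical case, a time derivative multiplies the leading mode by $\lambda(\kappa+\varsigma)=\alpha\varsigma^2+O(\varsigma^3)$, and the Gaussian by $\alpha\varsigma^2$. The same estimate applies. ∎

Given a function $X$ and $0\le s\le t$, put
$$E(t)=\|u(t,\cdot+X(t))-U\|,\qquad J(t)=\big\|e^{t\mathcal A}\big(u_0(\cdot+X(t))-U\big)\big\|,$$
$$\Delta=X(s)-X(t),\qquad\bar\Delta=\min(1,|\Delta|).$$

**Lemma 3 (freezing the final position).** As long as $E\le1$,
$$E(t)\le J(t)+C\int_0^tK(t-s)\big(E(s)^2+\bar\Delta^2\big)e^{(\kappa+\eta)\Delta_+}ds.\tag{7}$$
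Let $\epsilon(t)=\delta(1+\delta^2t)^{-\theta}$ with $0\le\theta<1/2$. Suppose that for all $t$,
$$J(t)+\sup_{t-s\le1}|\Delta|+\int_0^tK(t-s)\big(\epsilon(s)+\bar\Delta^2\big)e^{(\kappa+\eta)\Delta_+}ds\le C\epsilon(t).\tag{8}$$
Then, for small $\delta$, the solution is global and $E\le C'\epsilon$.

*Proof.* Fix $t$ and let $v(s,y)=u(s,y+X(t))-U(y)$. Then $v_s=\mathcal Av+Q(v)$, and
$$v(s,y)=\big(u(s,\cdot+X(s))-U\big)(y-\Delta)+U(y-\Delta)-U(y).$$
Hence $|v|+|v_y|\le C(E(s)+\bar\Delta)\,\omega_{\kappa-\eta}(y-\Delta_+)$. Since $2(\kappa-\eta)\ge\kappa+\eta$,
$$|Q(v(s))|_+\le C\big(E(s)^2+\bar\Delta^2\big)e^{(\kappa+\eta)\Delta_+}.$$
Duhamel's formula and Lemma 1 give (7).

Suppose $E\le C'\epsilon$ on $[0,t_0]$, with $C'\ge1$. By local theory and (8), the solution extends to $t_0+1$ with $E\le CC'\epsilon$. Then (7) gives
$$E\le\big(C_1+CC'^2\delta\big)\epsilon\quad\text{on }[0,t_0+1],$$
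where $C_1\geq1$ does not depend on $C'$. Take $C'=2C_1$ and $\delta$ small. Induction, starting from $E(0)=J(0)$, finishes the proof. ∎

## 4. Proof of Theorem 1

Take $\mu$ so small that $\mathcal Z:=\lambda'(I)\subset[-5\sigma/4,-3\sigma/4]$, and that $|c_k|\le\sigma/4$ and $\ell\Pi_k\mathbf e\ge1/2$ on $I$.

### 4.1 A Harnack inequality for the leading edge

Put
$$w^0=w_\kappa+\chi(u_0-U),\qquad w(t)=H(t)*w^0,\qquad h=\ell w.$$
Let $b=e^{-\kappa x}\tilde a$, where $\log\tilde a$ is a mollification of $\log a$ at unit scale. We have
$$w^0-aw_\kappa=\chi(u_0-aU)+\chi(a-1)(U-w_\kappa)+(1-\chi)(1-a)w_\kappa ,$$
and $|a-1|\le\delta xe^{\delta x}a$ for $x\ge0$. With (H3), this gives
$$|w^0-b\mathbf e|+|(\partial+\kappa)w^0|+|(\partial+\kappa)b|+|(\partial+\kappa)^2b|\le C\delta b.\tag{9}$$

**Lemma 4.** The function $h$ is positive, and for all $s,t\ge0$ and $x\in\mathbb R$,
$$|w-h\mathbf e|+|w_x+\kappa w|\le C\delta h,\qquad \Big|\log\frac{h(t,x)}{h(s,x)}\Big|\le C\delta(1+|t-s|).$$

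*Proof.* Put $\tilde w=H*(b\mathbf e)$ and $S=|H|*b$. By (9) and $M(\kappa)\mathbf e=0$,
$$|w-\tilde w|+|(\partial+\kappa)w|+|(\partial+\kappa)\tilde w|+|(\partial+\kappa)^2\tilde w|+|\tilde w_t|\le C\delta S.$$
The equation $\tilde w_t=M(-\partial)\tilde w$ then gives $M(\kappa)\tilde w=O(\delta S)$. Hence $(1-\Pi)\tilde w=O(\delta S)$. So it suffices to prove that $S\le C\ell\tilde w$, which says that the convolution has no significant cancellation.

For $t\le t_0$, with $t_0$ fixed, we have $S\le Cb$ and $\ell\tilde w=(1+O(\delta))b$. This settles bounded times.

For large $t$, let $\Phi(\zeta)=\min_{k\in I}(\lambda(k)-k\zeta)$, with minimizer $k(\zeta)$. Then $\Phi'=-k(\zeta)$. The function $k(\zeta)$ is nondecreasing, and it inverts $\lambda'$ on $\mathcal Z$. Apply Lemma 2 with $k=k(\zeta)$. For $j\le2$ it gives
$$\begin{aligned}|\partial_x^jH(t,t\zeta)|&\le Ct^{-1/2}e^{t\Phi(\zeta)}&&(\zeta\in\mathbb R),\\
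\partial_x^jH(t,t\zeta)&=\frac{e^{t\Phi(\zeta)}}{\sqrt{2\pi t\lambda''(k)}}\Big((-k)^j\Pi_k+O(t^{-1/2})\Big)&&(\zeta\in\mathcal Z).\end{aligned}\tag{10}$$

Put $P(\zeta)=t\Phi(\zeta)+\log b(x-t\zeta)$. Then $P'=t(\kappa-k(\zeta)+O(\delta))$, uniformly in $x$. So $P'\le-\mu t/4$ for $\zeta\ge\lambda'(\kappa+\mu/2)$, and $P'\ge\mu t/4$ for $\zeta\le\lambda'(\kappa-\mu/2)$. Both thresholds lie in the interior of $\mathcal Z$. Therefore
$$\int_{\mathbb R\setminus\mathcal Z}e^P\,d\zeta\le Ce^{-\gamma t}\int_{\mathcal Z}e^P\,d\zeta.\tag{11}$$
On $\mathcal Z$, (10) gives $\ell H\mathbf e\asymp t^{-1/2}e^{t\Phi}$ for large $t$. Thus, for $t\ge t_0$ with $t_0$ independent of $\delta$,
$$S\asymp\ell\tilde w\asymp h\asymp\sqrt t\int_{\mathcal Z}e^P\,d\zeta.\tag{12}$$
This proves the lemma. ∎

By Lemma 4, $\partial_x\log h=-\kappa+O(\delta)$. We may therefore **define $X(t)$ by $h(t,X(t))=1$.** Then $X(0)=0$ and $|X(t)-X(s)|\le C\delta(1+|t-s|)$.

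Put $W(t,y)=w(t,y+X(t))$ and $\hat a=e^{\kappa y}\ell W$. Then
$$\hat a(t,0)=1,\qquad|\hat a_y|\le C\delta\hat a,\qquad |W-\hat aw_\kappa|+|W_y-\hat aw_\kappa'|\le C\delta\hat ae^{-\kappa y}.\tag{13}$$

### 4.2 Stability

Fix $t$ and write $X=X(t)$. Use (5) with
$$v_0=u_0(\cdot+X)-U,\qquad z(s)=w(s,\cdot+X)-w_\kappa=W(s,\cdot-\Delta)-w_\kappa .$$
By (13), $[z(s)]\le C(\delta+|\Delta|)e^{C|\Delta|}$.

Let $V=U-\chi w_\kappa\in Y^2_{\kappa+\eta}$. Then $u_0-\chi w^0=V+(1-\chi^2)(u_0-U)$, and
$$v_0-\chi z(0)=(u_0-\chi w^0)(\cdot+X)-V+\big(\chi(\cdot+X)-\chi\big)w^0(\cdot+X).$$
So $\|v_0-\chi z(0)\|_+\le C(\delta+|X|)e^{C|X|}$.

These two bounds grow at exponential rate $O(\delta)$, which the decay in Lemma 1 absorbs. Therefore $\|e^{t\mathcal A}v_0-\chi z(t)\|_+\le C\delta$, and (8) holds with $\theta=0$. Lemma 3 gives global existence and $E\le C\delta$.

By Lemma 1, the nonlinear Duhamel term is also $O(\delta^2)$ in $\|\cdot\|_+$. Hence
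$$u(t,\cdot+X)=U+\chi(W-w_\kappa)+r,\qquad\|r\|_+\le C\delta.$$
For $y\ge1$ this reads
$$u(t,y+X)-\hat aU=(W-\hat aw_\kappa)+(1-\hat a)(U-w_\kappa)+r .$$
Each term on the right is $O(\delta\hat a\Omega)$, and so is its derivative. For $y\le1$ we use $E\le C\delta$. This proves item 1, with amplitude $\hat a(t,y_+)$.

### 4.3 The neighbouring fronts

Seek $U_k=U+\chi z+r$ with $z=w_k-w_\kappa$. Note that $[z]+|c_k|\le C|k-\kappa|$ and $(\mathcal A_++c_k\partial)w_k=0$. The profile equation for speed $c_k$ becomes
$$\mathcal Ar+Bz+Q(\chi z+r)+c_k(V'+\chi'w_k+r')=0.$$
The operator $\mathcal A$ is invertible on $Y^0_{\kappa+\eta}$, and
$$|Q(v_1)-Q(v_2)|_+\le C(\|v_1\|+\|v_2\|)\|v_1-v_2\| .$$
For small $\mu$, the contraction principle gives a solution with $\|r\|_+\le C|k-\kappa|$.

As $x\to-\infty$, $(U_k,U_k')$ stays near $(U^-,0)$. By (H1) this is a hyperbolic equilibrium of the profile equation, so $U_k(-\infty)=U^-$. As in §4.2, $U_k\in\mathcal N_{C|k-\kappa|}$.

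The linearization at $U_k$, in its own frame, differs from $\mathcal A$ by an operator $Y^1_{\kappa+\eta}\to Y^0_{\kappa+\eta}$ of norm $O(|k-\kappa|)$. By Duhamel's formula, Lemma 1 holds for it with $\gamma/2$ in place of $\gamma$. So (4), (5) and (7) hold around $U_k$, uniformly in $k\in I$.

### 4.4 The equivalences

On $\mathcal Z$ we have
$$\Phi(\zeta)+k\zeta\le\lambda(k),\quad\text{with equality only at }\zeta_k:=\lambda'(k).\tag{14}$$
Also, $|u_0|\asymp b$ on $[0,\infty)$.

**(a)⇒(b).** Here $\log b(y)=-ky+o(y)$, and necessarily $|k-\kappa|\le\delta$. For $|x|\le\sigma t/4$ and $\zeta\in\mathcal Z$, we have $x-t\zeta\asymp t$. Thus, uniformly,
$$P(\zeta)=t(\Phi(\zeta)+k\zeta)-kx+o(t).$$
By (11) and (14), the normalized measure $e^Pd\zeta$ concentrates at $\zeta_k$. Then (10) and (12) give $\partial_x^jw=(-k)^j\Pi_kw+o(h)$. Equivalently,
$$\partial_x^jw=h\big((-k)^j\mathbf e_k+o(1)\big),\qquad j\le2.$$
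It follows that $W(t)\to w_k$ in $C^1_{\rm loc}$. By (13), $[W(t)-w_k]\to0$. Moreover $X'=-h_t/h_x\to c_k$.

Now repeat §4.2 around $U_k$, with
$$\Delta=X(s)-X(t)+c_k(t-s),\qquad z(s)=W(s,\cdot-\Delta)-w_k.$$
The same bounds hold. In addition, $\Delta\to0$ and $[z(s)]\to0$ as $t\to\infty$ with $t-s$ fixed. Dominated convergence in (5) gives $J(t)\to0$.

Let $E_\infty=\limsup_{t\to\infty}\|u(t,\cdot+X(t))-U_k\|$. By (7), $E_\infty\le CE_\infty^2$. Since $E_\infty\le C\delta$, it vanishes.

**(b)⇒(c)** is trivial.

**(c)⇒(d).** Choose $\xi_j$ with $\|u(j,\cdot+\xi_j)-U_k\|_\infty\to0$ along the integers. Since $E\le C\delta$ and $U^-\ne0$, the sequence $\xi_j-X(j)$ is bounded.

Bounded solutions of (1) depend continuously on their data in $L^\infty$ over unit times. So
$$\|U_k(\cdot+\xi_{j+1}-\xi_j-c_k)-U_k\|_\infty\to0.$$
As $U_k$ has distinct limits at $\pm\infty$, this forces $\xi_{j+1}-\xi_j\to c_k$. Hence (d) holds.

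**(d)⇒(a).** Let $\phi=\log b$, a Lipschitz function. At $x=X(t)$, (12) and $|P'|\le Ct$ give $\max_{\mathcal Z}P=O(\log t)$. Hence
$$\max_{\zeta\in\mathcal Z}\Big(\Phi(\zeta)+t^{-1}\phi\big(t(c_k-\zeta)\big)\Big)\to0.\tag{15}$$
Take $\zeta=\zeta_k$, where $\Phi=k\sigma_k$. This gives $\limsup_{y\to\infty}\phi(y)/y\le-k$.

The expression in (15) is therefore at most $\Phi(\zeta)+k\zeta-\lambda(k)+o(1)$. By (14), its maximizers tend to $\zeta_k$. Since $\phi$ is Lipschitz, (15) now gives $\phi(\sigma_kt)/t\to-k\sigma_k$. This is (a).

### 4.5 The position

Under the hypothesis of item 3, (a) holds, and $w^0$ has the same asymptotics as $u_0$. By (11) and (12),
$$1+o(1)=e^{t\lambda(k)-kX}\int_{X-t\mathcal Z}\ell\,G_k(t,X-y)\,e^{ky}w^0(y)\,dy .$$
On this interval $y\asymp t$. By Lemma 2, $G_k(t,X-\cdot)$ is within $o(1)$ in $L^1$ of $\Pi_k$ times a Gaussian density. That density has width $O(\sqrt t)$ and centre $X-t\lambda'(k)=\sigma_kt+o(t)$. So the integral is $A_0(\sigma_kt)^\nu(1+o(1))$. Taking logarithms proves item 3. ∎

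## 5. Proof of Theorem 2

Take $\eta$ so small that $(1+\eta/\kappa)p/2\le3/2-\theta$. Put $\varphi_t(y)=y_+\mathcal G(t,y)/(\alpha t)$. Then $y\varphi_t(y)$ is a probability density, and $N(t)=\int_0^\infty y\varphi_tA\,dy$.

### 5.1 A linear estimate

**Lemma 5.** Suppose $\|v_0\|<\infty$ and $q=e^{\kappa y}\chi v_0$ grows at most polynomially. Put
$$\beta(t)=\int\varphi_t\,\ell q\,dy,\qquad m(s)=\frac1{1+s}\int_0^\infty|q(y)|e^{-\mu y/\sqrt{1+s}}\,dy.$$
Then for $t\ge2$,
$$\|e^{t\mathcal A}v_0\|\le C|\beta(t)|+Ct^{-1/2}m(t)+Ct^{-3/2}\Big(\|v_0\|+\int_0^tm(s)\,ds\Big).$$

*Proof.* Let $\bar q$ be the odd extension of $q|_{[0,\infty)}$. Put $\psi(s)=G(s)*\bar q$ and $z=e^{-\kappa x}\psi$, so that $z_s=\mathcal A_+z$. Then $|v_0-\chi z(0)|_+\le C\|v_0\|$. Also $[z(s)]\le C\|v_0\|$ for $s\le1$.

Write $\psi=\psi_0+\psi_1$ with $\psi_0=\mathcal G*\Pi\bar q$. For $s\ge1$ and $2i+j\le3$, Lemma 2 gives
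$$s^{-1/2}|\partial_s^i\partial_x^j\psi_0|+|\partial_s^i\partial_x^j\psi_1|\le Cs^{-i-j/2}m(s)e^{\mu|x|}.$$
The function $\psi_0$ is odd, so for $j=0$ its bound improves by a factor $|x|s^{-1/2}$. Thus
$$[z(s)]+s[z_s(s)]\le Cm(s)\qquad(s\ge1).\tag{16}$$

Put $d=|\beta(t)|+t^{-1/2}m(t)$. Since $\partial_x\psi_0(t,0)=\beta(t)\mathbf e$, at time $t$ we have
$$|\psi_x|+|\psi_{xx}|+|\psi_t|\le Cd(1+|x|)e^{\mu|x|}.$$
The equation $\psi_t=M(\kappa-\partial)\psi$ gives $M(\kappa)\psi(t,0)=O(d)$. With $\beta_0=\ell\psi(t,0)=O(m(t))$, we obtain $[z(t)-\beta_0w_\kappa]\le Cd$.

For $t/2\le s\le t$ we have $m(s)\le2m(t)$. So (16) gives
$$[z(s)-\beta_0w_\kappa]\le Cd+Cm(t)(t-s)/t .$$

Insert $z=\beta_0w_\kappa+(z-\beta_0w_\kappa)$ into the first and last terms of (5). By (6), the part $\beta_0w_\kappa$ contributes at most $C|\beta_0|\int_t^\infty K\le Ct^{-1/2}m(t)$.

For the other part, the first term and the integral over $[t/2,t]$ are $O(d)$. On $[0,t/2]$, use $K(t-s)\le Ct^{-3/2}$ and the bounds on $[z(s)]$. The middle term of (5) is $O(t^{-3/2}\|v_0\|)$. ∎

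It remains to verify (8). Put
$$L=1/\delta,\qquad T=L^2,\qquad\rho=\rho(t)=\min(1,\delta+t/T).$$

### 5.2 The position varies slowly

On $[0,\infty)$ we have
$$A=(1+O(\delta))a,\qquad |a-1|+|ya'|\le C(y/L)^{\bar p}.$$
Also $a(\zeta y)/a(y)$ lies between $\zeta^{-p}$ and $\zeta^{\bar p}$.

Let $N_a$ be defined by (3) with $a$ in place of $A$. Since $p<3$, we get $N_a\asymp a(\sqrt t)$ and $t|N_a'|\le CN_a$. For $t\le T$, we also get $|N_a-1|+t|N_a'|\le Ct/T$. Differentiating the kernel $\varphi_t$ gives
$$|N-N_a|+t|(N-N_a)'|\le C\delta N_a.$$
Consequently
$$e^{\kappa X}\asymp a(\sqrt t),\qquad t|X'|\le C\rho,\qquad |X|\le\begin{cases}C\rho,&t\le T,\\ C(1+\log(t/T)),&t\ge T.\end{cases}$$

With $R=(t+T)/(s+T)$, these bounds and the choice of $\eta$ give
$$\bar\Delta\le C\rho(t)\frac{t-s}t,\qquad e^{(\kappa+\eta)\Delta_+}\le CR^{3/2-\theta}.$$
They also give $|\Delta|\le C\epsilon(t)$ when $t-s\le1$.

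Since $\epsilon(s)=\epsilon(t)R^\theta$, the first part of the integral in (8) is at most
$$C\epsilon(t)\int_0^tK(t-s)R^{3/2}ds\le C\epsilon(t).$$
Indeed, $R\le2$ if $t\le T$ or $s\ge t/2$. Otherwise $K(t-s)R^{3/2}\le C(s+T)^{-3/2}$.

For $t\le1$ the second part is $O(\delta)$. For $t\ge1$, use $K(t-s)(t-s)^2\le C\sqrt t$ to bound it by
$$C\rho\,t^{-3/2}\int_0^tR^{3/2-\theta}ds\le\begin{cases}C\rho t^{-1/2}\le C\delta,&t\le T,\\ Ct^{-\theta}T^{\theta-1/2},&t\ge T.\end{cases}$$
Both bounds are $O(\epsilon(t))$.

### 5.3 The bound on $J$

Fix $t$, write $X=X(t)$, and let $v_0=u_0(\cdot+X)-U$. We use the notation of Lemma 5. The choice (3) of $X$ will cancel the leading part of $\beta(t)$.

Put $\mathsf n(y)=e^{\kappa y}\ell U(y)$. On any half-line $y\ge-C$, (H3) gives $\mathsf n=y+O(1)$ and $\mathsf n'=O(1)$.

**Case $t\le T$.** Here $|X|\le C\rho$, so
$$|v_0|+|v_0'|\le C\big(\rho+(y_+/L)^{\bar p}\big)\Omega .$$
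Hence $\|v_0\|+m(s)\le C\rho(t)$ for $s\le t$. For $t\le2$, local theory gives $J\le C\delta$.

For $t\ge2$ and $y\ge0$, we have
$$\begin{aligned}\ell q&=\chi\Big[\big(e^{-\kappa X}a(y+X)-1\big)\mathsf n(y+X)+\mathsf n(y+X)-\mathsf n(y)\Big]+O\big(\delta a(y)(1+y)\big)\\
&=e^{-\kappa X}a(y)y-y+O\big(\rho+(y/L)^{\bar p}+\delta a(y)(1+y)\big).\end{aligned}$$
Integrating against $\varphi_t$ gives
$$\beta(t)=N_a/N-1+O(\rho t^{-1/2}+\delta)=O(\delta).$$
Lemma 5 then gives $J\le C\delta$.

**Case $t\ge T$.** Put $\tau=t/T$. We write $\lesssim$ for an inequality up to a constant times a fixed power of $1+\log\tau$. For $y\ge0$ let
$$\Theta(y)=\Big(\frac{\sqrt t}{y+L}\Big)^p+\Big(1+\frac y{\sqrt t}\Big)^{\bar p}.$$
Then $1+e^{-\kappa X}a(y)\le C\Theta(y)$. Also $a(y+X)\le(1+|X|)^{\bar p}a(y)$. So $|v_0|+|v_0'|\lesssim\Theta\Omega$ for $y\ge0$, while $v_0$ and $v_0'$ are uniformly bounded for $y\le0$.

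Since $p>2$, for $s\le t$ we have
$$\frac1{1+s}\int_0^\infty(1+y)\Theta e^{-\mu y/\sqrt{1+s}}dy\le C+Ct^{p/2}\min\Big(L^{-p},\frac{L^{2-p}}{1+s}\Big)\le C\tau^{p/2}\frac T{s+T}.\tag{17}$$
Thus $\|v_0\|\lesssim\tau^{p/2}$ and $m(s)\lesssim\tau^{p/2}T/(s+T)$. All terms in Lemma 5 other than $\beta(t)$ are therefore $\lesssim\delta\tau^{(p-3)/2}$.

Next, $\int\chi\varphi_t\mathsf n=1+O(t^{-1/2})$ and $1=e^{-\kappa X}N$. So
$$\beta(t)=e^{-\kappa X}\Big(\int_{\mathbb R}(\chi\varphi_t)(y-X)\,e^{\kappa y}\ell u_0\,dy-\int_0^\infty\varphi_t\,yA\,dy\Big)+O(t^{-1/2}).$$
We use three bounds:

- $|(\chi\varphi_t)(y-X)-\varphi_t(y)|\lesssim t^{-3/2}e^{-\mu y_+/\sqrt t}$ for all $y$;
- $\varphi_t\,|e^{\kappa y}\ell u_0-yA|\le Ct^{-3/2}y\,a(y)e^{-\mu y/\sqrt t}$ for $y\ge0$;
- $e^{-\kappa X}\int_{-\infty}^0e^{\kappa y}|u_0|\,dy\le C\tau^{p/2}$.

Together with (17) at $s=t$, they give $|\beta(t)|\lesssim\delta\tau^{(p-3)/2}$. Since $\theta<(3-p)/2$, the logarithms are absorbed, and $J(t)\le C\epsilon(t)$.

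Lemma 3 now gives $E\le C\epsilon$, which implies the stated estimate. If $A(y)\sim A_0y^{\nu-1}$, dominated convergence in (3) gives
$$N(t)\sim\frac{2A_0}{\sqrt\pi}\,\Gamma(1+\nu/2)\,(4\alpha t)^{(\nu-1)/2}.$$
This is the formula for $X$. ∎

## 6. Proof of Theorem 3

Theorem 1 or Theorem 2 applies with $a\equiv1$. So $u$ is global and $E(t)\to0$. For $\sigma>0$, this uses (a)⇒(b) with $k=\kappa$. Put $v=u-U$ and $q=e^{\kappa y}\chi v_0$.

Once item 1 is known, either condition in item 2 forces $|x_\infty|\le C\delta$. Translating $u_0$ by $x_\infty$ replaces $A$ by $e^{-\kappa x_\infty}A(\cdot+x_\infty)+o(1)$. So in item 2 we may assume $x_\infty=0$. The condition then says that $A-1$ has *uniform mean zero*.

We use the following elementary fact.

**(M)** A bounded function with uniform mean zero integrates to $o(1)$ against probability densities $\pi$ whose variation $\int|\pi'|$ tends to $0$.

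Indeed, averaging $\pi$ over translations by $[0,R]$ changes it by at most $R\int|\pi'|$ in $L^1$.

### 6.1 The case $\sigma>0$

Let $z=e^{-\kappa x}\,G(t)*q$ and $\Xi(t)=\sup_{x\ge0}e^{\kappa x}(|z|+|z_x|)$. By Lemma 2, $G(t)$ is bounded in $L^1$. So $\Xi\le C\delta$. Also $h=e^{-\kappa x}(1+O(\delta))$, which gives $|X|\le C\delta$ and hence $\|v\|\le C\delta$.

By (4) and (5), the function $r=v-\chi z$ is bounded in $\|\cdot\|_+$ and satisfies
$$\|r(t)\|_+\le C\delta e^{-\gamma t}+C\int_0^tK(t-s)\big(\Xi(s)+\delta\|r(s)\|_+\big)ds.$$
Multiply by $e^{\gamma t/2}$, take suprema, and absorb the last term. This yields
$$\|v(t)\|_\Omega\le C\delta e^{-\gamma t/4}+C\sup_{t/2\le s\le t}\Xi(s).\tag{18}$$
Item 1 follows.

For $s\geq1$, Lemma 2 gives $\Xi(s)\le C\|\mathcal G(s)*\ell q\|_\infty+C\delta s^{-1/2}$. Since $\ell q=A-1+o(1)$ at $+\infty$, (M) and (18) give sufficiency in item 2.

For item 3, split $q$ at $y=\sigma s/2$. Lemma 2 with $k=\kappa+\mu$ gives
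$$|G(s,x)|+|G_x(s,x)|\le Ce^{-\mu x-3\sigma\mu s/4}.$$
So the part $y\le\sigma s/2$ contributes at most $C\delta e^{-\sigma\mu s/4}$ to $\Xi(s)$. By Lemma 2 with $k=\kappa$, the other part contributes at most
$$C\sup_{y\ge\sigma s/2}\big(|\ell q|+s^{-1/2}|q|\big).$$
Now (18) proves item 3.

### 6.2 The case $\sigma=0$

Here $A=1+O(\delta)$, so $|X|\le C\delta$ and $\|v\|\le C\delta$. If $A-1$ has uniform mean zero, then (M) gives $X(t)\to0$, and hence $\|v(t)\|\to0$. It remains to upgrade these statements to $\|\cdot\|_\Omega$.

The function $\Psi=e^{\kappa x}\chi v$ satisfies
$$\Psi(t)=G(t)*q+\int_0^tG(t-s)*F(s)\,ds,\qquad |F(s,y)|\le C\|v(s)\|e^{-\eta y}\mathbf 1_{y\ge0},\tag{19}$$
where $F=e^{\kappa y}\big(\chi\mathcal Av-\mathcal A_+(\chi v)+\chi Q(v)\big)$.

For $x\ge1$ we have $\Psi(t,-x)=0$. So $\Psi(t,x)/x$ is given by (19) with $G(t,x-y)$ replaced by
$$\mathcal K(t,x,y)=\frac{G(t,x-y)-G(t,-x-y)}x .$$
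For $t\le1$, $\int_0^\infty(1+y)|\mathcal K|\,dy\le C$.

For $t\ge1$, write $\mathcal K=\mathcal K_0\Pi+\mathcal K_1$, where
$$\mathcal K_0=x^{-1}\mathcal G(t,x-y)\big(1-e^{-xy/(\alpha t)}\big).$$
Then $0\le\mathcal K_0\le Cyt^{-3/2}$ for $y\geq0$. Moreover $y\mathcal K_0$ is a probability density on $y>0$, with variation at most $Ct^{-1/2}$ uniformly in $x$.

Lemma 2 gives
$$|\mathcal K_1|\le Ct^{-3/2},\qquad\int_0^\infty y|\mathcal K_1|\,dy\le Ct^{-1/2}.$$
The first bound follows from the mean value theorem. So does the second when $x\le\sqrt t$. When $x\ge\sqrt t$, estimate the two terms of $\mathcal K_1$ separately.

Since $|q|\le C\delta y$, we conclude that for $t,x\ge1$,
$$\frac{|\Psi(t,x)|}x\le C\Big|\int_0^\infty y\mathcal K_0\,\frac{\ell q}y\,dy\Big|+C\delta t^{-1/2}+C\int_0^t\frac{\|v(s)\|}{(1+t-s)^{3/2}}\,ds .$$
The right side is at most $C\delta$. If $A-1$ has uniform mean zero, it tends to $0$ uniformly in $x$. This follows from (M), because $\ell q/y=A-1+o(1)$.

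The region $x\le1$ is controlled by $\|v\|$. Local theory supplies the derivative bound and the times $t\le2$. This proves item 1 and sufficiency in item 2.

### 6.3 Necessity in item 2

Formula (19) holds for every $\sigma\ge0$. At fixed $t$, as $x\to+\infty$, it gives
$$\frac{v(t,x)}{\ell U(x)}=\Big(G(t)*\frac{\chi v_0}{\ell U}\Big)(x)+o(1).$$
Also $\int\ell G(t,x)\,dx=\ell e^{tM(\kappa)}=\ell$. So the averages over $[x,x+R]$ of $\ell v(t)/\ell U$ and of $A-1$ differ by $o(1)$ as $R\to\infty$, uniformly in $x\ge0$. Hence, for every $t$,
$$\limsup_{R\to\infty}\ \sup_{x\ge0}\Big|\frac1R\int_x^{x+R}(A-1)\,dy\Big|\le C\|v(t)\|_\Omega .$$
Letting $t\to\infty$ finishes the proof. ∎
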